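# A Hierarchy of Oblique Phases in Compact Chern-Simons Gauge Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the compact planar Chern-Simons model of Diamantini, Sodano and Trugenberger for arbitrary integer couplings $p$ and $q$. Our results follow from a convergent expansion that retains monopoles, off-diagonal interactions and the imaginary part of the action. Besides a phase without condensate and a phase in which all strings condense, there is an *oblique* phase for each sufficiently accurate continued-fraction approximant of $q/p$. We compute the exact anyon braiding phases and prove that, for suitable $p$ and $q$, the number of distinct phases is arbitrarily large. For $p=1$ we prove that the boundaries obtained from energy-entropy estimates are not thermodynamic transitions.

---

Abelian Chern-Simons fields describe two-dimensional incompressible fluids at long distances [1]. With compact gauge groups the theory also contains topological excitations, whose condensation can change the ground state. Diamantini, Sodano and Trugenberger [2] examined this possibility for the Lagrangian

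$$
{\cal L}=-\frac{F_\mu F^\mu}{2e^2}+\frac p\pi A_\mu f^\mu-\frac{q}{pe^2}F_\mu f^\mu-\frac{f_\mu f^\mu}{2g^2}+\frac q\pi B_\mu f^\mu , \tag{1}
$$

where $F$ and $f$ are the dual field strengths of $A$ and $B$, and $p\ge1$ and $q$ are integers. The excitations are strings of magnetic flux $a$ and quasi-particle number $b$, which can end on monopoles. Weighing energy against entropy, and omitting the off-diagonal and imaginary parts of the action, they found for $p=1$ a Coulomb, a confinement and an *oblique confinement* [3] phase.

Later studies of this model and its relatives [4] use estimates of the same type. In models of conserved loops, hierarchies of phases have been obtained from modular transformations and Monte Carlo simulations [5]. Exact lattice Chern-Simons theories are available when monopoles are excluded [6]. We know of no controlled derivation of an oblique phase in a planar theory with monopoles. The obstacles are the complex weights and the long-range linking phases inside a condensate.

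Here we give such a derivation. First, we sum exactly over the condensed strings and show that the remaining defects are dilute. This strategy goes back to [7], but the positivity used there is not available here. Secondly, we compute two invariants of each phase and prove that phase transitions separate them. The conclusions differ from those of [2], even for $p=1$.

We work on a periodic cubic lattice of side $L$ and unit spacing. The bilinear sum over links is $(\cdot,\cdot)$, and $\|\cdot\|$, $\|\cdot\|_1$ are the $\ell^2$ and $\ell^1$ norms. The lattice curl [8] is $K_{\mu\nu}=S_\mu\epsilon_{\mu\alpha\nu}d_\alpha$, with $S_\mu$ and $d_\mu$ the forward shift and difference. Its transpose is $\hat K=TK$, where $T=(S_1S_2S_3)^{-1}$.

A link field is *transverse* if its mean and its backward divergence vanish. These fields form the range of $K$, over the integers as well as the reals. On divergence-free fields $K\hat K=\Delta\equiv-\nabla^2\le12$. At momentum $\theta\ne0$ we have $T={\rm e}^{-2i\phi}$, with $2\phi=\theta_1+\theta_2+\theta_3$, and the transverse eigenvalues of $K$ are $\pm{\rm e}^{i\phi}\sqrt\Delta$.

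The Villain action of [2] depends on real link fields $A,B$ and integer link fields $a,b$. Using the coupling $g'$ of [4], we set

$$
\frac1{g'^2}=\frac1{g^2}-\frac{q^2}{p^2e^2}>0,\quad k=2p,\quad M=\frac{peg'}\pi,\quad z=kM,\quad \tau=\frac qp+i\frac e{g'} . \tag{2}
$$

The linear map

$$
(a,b)\mapsto({\rm Im}\,\tau)^{-1/2}\,(a+qb/p,\ b\,{\rm Im}\,\tau) \tag{3}
$$

sends ${\bf Z}^2$ to a lattice $\Gamma$ of unit area, whose dual $\Gamma^*$ is $\Gamma$ rotated by a right angle. If $\xi$ and ${\cal A}$ are the images of $(a,b)$ and $(A,B)$, the action reads

$$
S=\frac k{4\pi M}\|K{\cal A}+2\pi\xi\|^2-\frac{ik}{4\pi}({\cal A},{\cal K}{\cal A}),\qquad {\cal K}=UK,\quad U=\begin{pmatrix}0&1\\T&0\end{pmatrix}. \tag{4}
$$

Here $U$ is orthogonal, $U^2=T$, and ${\cal K}$ is symmetric. We write $u$ for the value of $U$ at $T=1$. Let $v$ be a shortest non-zero vector of $\Gamma$, with quantum numbers $(a,b)$, and put

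$$
N=|v|^2=\frac{|a+b\tau|^2}{{\rm Im}\,\tau},\qquad n=k\,v\cdot uv=4b(pa+qb),\qquad |n|\le kN .
$$

Consider a loop $\gamma=\hat K\Sigma$ bounding an integer surface $\Sigma$. With integer charges $(j,j')$ it defines the *Wilson loop* $W=\exp i(\gamma,jA+j'B)=\exp i(w,{\cal A})$. Here $w=\hat K\sigma$ and $\sigma=\chi\Sigma$, with $\chi\in\Gamma^*$. Integrating over transverse ${\cal A}$ and dropping the partition function of the non-compact theory, we obtain

$$
Z[h]=\sum_\xi{\rm e}^{-\pi k(\xi-h,\,(M+i{\cal K})^{-1}(\xi-h))},\qquad
\langle W\rangle={\rm e}^{-i\pi(\sigma,{\cal K}\sigma)/k}\,\frac{Z[{\cal K}\sigma/k]}{Z[0]} . \tag{5}
$$

The quantity $Z\equiv Z[0]$ is the string partition function of [2]. It is real, since exchanging two axes reverses the sign of $K$.

We now sum over a condensate. Let $\Lambda$ be $0$, $\Gamma$, or ${\bf Z}v$ with $n\ne0$. Let $\Pi$ be the orthogonal projector on its span and $\Pi^\perp=1-\Pi$. In each case $\Pi u\Pi$ is invertible on the span.

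Write the string field as $\xi+K\lambda$, where $\lambda$ is $\Lambda$-valued and $\xi$ runs over representatives of the resulting classes. Since $k(\lambda,{\cal K}\lambda)$ is an even integer, the weight equals ${\rm e}^{-\pi Q}$ with

$$
Q=k\big(\xi+K\lambda,(M+i{\cal K})^{-1}(\xi+K\lambda)\big)+ik(\lambda,{\cal K}\lambda).
$$

Poisson resummation over $\lambda$ modulo $\ker K$ introduces a transverse $\Lambda^*$-valued field $\tilde c$, and a Gaussian integral with exponent $-\pi[Q-2i(\tilde c,\lambda)]$. Define

$$
c=\tilde c+k\Pi U\xi,\qquad s=U\xi-c/k,\qquad \Omega=M\Pi^\perp+i{\cal K}. \tag{6}
$$

The field $\Psi=U(M+i{\cal K})^{-1}(\xi+K\lambda)+i\lambda$ obeys $M(\Psi-i\lambda)+i{\cal K}\Psi=U\xi$, and stationarity in $\lambda$ means $\tilde c=-ik\Pi{\cal K}\Psi$. Together these give $M\Pi(\Psi-i\lambda)=c/k$ and $\Omega\Psi=s$. The stationary value $k(U\xi,\Psi-i\lambda)-i(\tilde c,\lambda)$ therefore becomes

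$$
E=\|c\|^2/z+k(s,\Psi),\qquad \Omega\Psi=s . \tag{7}
$$

Any solution $\Psi$ can be used, because $\Pi s=-\tilde c/k$ is transverse and so $s$ is orthogonal to $\ker\Omega=\Pi\ker K$.

To find the prefactor, note that the closed integer 1-forms have covolume $\prod_{\theta\ne0}\Delta^{1/2}$. Indeed, the gradients contribute $L^{-3/2}\prod\Delta^{1/2}$ and the three harmonic generators contribute $L^{3/2}$. The projection of the integer link fields on the transverse space has the inverse covolume.

The quadratic form in $\lambda$ is $z\Pi(\Delta+iM{\cal K})\Pi/(M^2+\Delta)$. The eigenvalues of $\Pi{\cal K}\Pi$ are $\pm(n/kN)\cos\phi\sqrt\Delta$ for $\Lambda={\bf Z}v$, and $\pm\sqrt\Delta$, each twice, for $\Lambda=\Gamma$. Including the covolume of $\Lambda$, we arrive at the exact representation

$$
Z=\prod_{\theta\ne0}\psi(\theta)^{-1}\sum_{\xi,\tilde c}{\rm e}^{-\pi E},\qquad
\psi=1,\quad \frac{zN\sqrt{\Delta+m^2\cos^2\phi}}{M^2+\Delta},\quad\frac{z^2}{M^2+\Delta}, \tag{8}
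$$

for $\Lambda=0$, ${\bf Z}v$, $\Gamma$ respectively, where $m=M|n|/kN$. The values of $\psi(0)$ are $1$, $|n|$ and $k^2$.

The *defects* of the condensate are the vortex lines $c$, the uncondensed strings $\eta=\Pi^\perp\xi$ and the monopoles $\rho={\rm div}\,\xi$. They take values in $\Lambda^*$, $\Pi^\perp\Gamma$ and $\Gamma$, and they satisfy

$$
{\rm div}\,c=k\Pi U\rho,\qquad {\rm div}\,\eta=\Pi^\perp\rho . \tag{9}
$$

They label the terms of (8) uniquely. If they vanish, $\xi$ is $\Lambda$-valued and divergence-free, and it has zero mean because $k\Pi U\xi=-\tilde c$ does. Thus $\xi$ is in the trivial class. Moreover, the choice of representative is immaterial: adding $K\lambda$ to $\xi$ at fixed $c$ changes $E$ by $2i(\tilde c,\lambda)-ik(\lambda,{\cal K}\lambda)\in2i{\bf Z}$.

Every defect costs real action. Since $s$ is real, ${\rm Re}\,E=\|c\|^2/z+z\|\Pi^\perp\Psi\|^2$. Multiplying $\Omega\Psi=s$ by $U^{-1}$ gives

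$$
\xi=Y+iK\Psi,\qquad Y=U^{-1}(c/k+M\Pi^\perp\Psi),\qquad\|Y\|^2=(M/k)\,{\rm Re}\,E .
$$

Hence $\|\rho\|\le\sqrt{12}\,\|Y\|$ and $\|\eta\|\le\|Y\|+\sqrt{12}\,\|\Pi^\perp\Psi\|$. For $M<1$ it follows that

$$
{\cal E}\equiv\frac{\|c\|^2}z+z\|\eta\|^2+\frac kM\|\rho\|^2\ \le\ 33\,{\rm Re}\,E . \tag{10}
$$

The coefficient $k/M$, assigned in [2] to every link of a string, appears here as the cost of a monopole. Condensation is governed instead by $z$, as in the closed-string estimates of [4].

We can now state the *phase structure*. From here on $C$ denotes absolute constants, and $G$ denotes quantities bounded by a fixed power of $k/M$. Let $M<1$ and $\beta=C_0\ln(k/M)$, with $C_0$ a sufficiently large absolute constant. Define three regions, with their condensates and invariants:

$$
\begin{array}{llll}
{\rm I}: & N>\beta/z, & \Lambda=0, & D=1,\quad\ \ \vartheta=\vartheta_0;\\[2pt]
{\rm II}: & N<\min(z,1/z)/\beta,\ \ n\ne0, & \Lambda={\bf Z}v, & D=|n|,\quad\vartheta=\vartheta_0-\vartheta_v;\\[2pt]
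{\rm III}: & N>\beta z, & \Lambda=\Gamma, & D=4p^2,\ \ \vartheta=0 .
\end{array} \tag{11}
$$

For two loops with charges $(j_1,j_1')$ and $(j_2,j_2')$, the quantities in the last column are

$$
\vartheta_0=\frac{j_1j_2'+j_1'j_2}{2p}-\frac{q\,j_1j_2}{p^2},\qquad
\vartheta_v=\frac{(j_1a+j_1'b)(j_2a+j_2'b)}{4b(pa+qb)} . \tag{12}
$$

We shall prove the following statements for all $p$ and $q$.

**(a)** *There is an $\epsilon>0$ such that, uniformly in a complex neighbourhood of each point of these regions,*

$$
Z=D\,{\rm e}^{-f_\infty L^3}\big[1+O({\rm e}^{-L^\epsilon})\big], \tag{13}
$$

*with $f_\infty$ analytic in $e^2$ and $g'^2$.*

**(b)** *Let $\gamma_1,\gamma_2$ be rectangular loops at distance $\ell$, with linking number ${\rm Lk}=(\gamma_1,\Sigma_2)$. Let their charges obey $|\chi_i|\le2/\sqrt N$, a range that contains a basis of the charge lattice. In the limit $L\to\infty$ they obey a perimeter law, $\big|\ln|\langle W_i\rangle|\big|\le G|\gamma_i|$, and*

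$$
\frac{\langle W_1W_2\rangle}{\langle W_1\rangle\langle W_2\rangle}=\exp\Big[-2\pi i\,\vartheta\,{\rm Lk}+O\big(G|\gamma_1||\gamma_2|\,{\rm e}^{-\ell/G}\big)\Big]. \tag{14}
$$

**(c)** *Points with different $D$ are separated by a transition in the sense of Yang and Lee: no path of couplings joining them has a complex neighbourhood free of zeros of $Z$ for all large $L$.*

At fixed $M$, region II consists of discs in the $\tau$ plane, tangent to the real axis at the points $-a/b$. The three regions cover all of $M<1$ with two exceptions. One is the layer in which $N\max(z,1/z)$ is within a factor $\beta$ of one. The other is the pair of discs with $n=0$.

To begin the proof, observe that in each region every non-zero defect variable contributes at least $\beta$ to ${\cal E}$. In I and III this holds because $N$ is the minimal squared length in both $\Gamma$ and $\Gamma^*$. In II, non-zero values of $c$ and $\eta$ have squared length at least $1/N$, while $kN/M=(kN)^2/zN\ge\beta$. In all three regions, therefore,

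$$
kN/M\ge\beta,\qquad\|c\|_1\le{\cal E}\sqrt{z/\beta},\qquad\|\eta\|_1\le{\cal E}/\sqrt{z\beta},\qquad\|\rho\|_1\le{\cal E}. \tag{15}
$$

In particular, the lengths of a reduced basis of $\Gamma$, their inverses and $(\Pi u\Pi)^{-1}$ are all bounded by $G$.

Next we solve $\Omega\Psi=s$. In I and II we introduce operators on $\Pi^\perp$-valued fields:

$$
R=\Pi^\perp U^{-1}\Pi^\perp,\quad O=K-iMR,\quad O'=\hat K+iMR^T,\quad\tilde\Delta=\Delta+M^2RR^T .
$$

The operator $\tilde\Delta$ is scalar. It equals $\Delta+M^2$ in I, where we set $m=M$, and $\Delta+m^2\cos^2\phi$ in II. Since $KR^T=R\hat K$, we have $OO'=O'O=\tilde\Delta$ on divergence-free fields, and $KOO'=K\tilde\Delta$ on all fields.

Write $\Pi s=K\sigma_s$, with $\sigma_s$ valued in the span of $\Lambda$. Put $\Psi_0=-iU^{-1}\sigma_s$ and $y=\Pi^\perp(s-M\Psi_0)$. Then

$$
\Psi=\Psi_0+\frac1M\big(1-KO'\tilde\Delta^{-1}\big)y-i\,\Pi U^{-1}O'\tilde\Delta^{-1}y \tag{16}
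$$

is a solution. In III it reduces to $\Psi=\Psi_0$. To verify (16), note that $\Omega\Psi_0=s-y$, and multiply the remaining equation by $U^{-1}$. Its $\Pi$ component holds identically, and its $\Pi^\perp$ component is $K(1-OO'\tilde\Delta^{-1})y=0$.

Since $\sin^2\phi\le3\Delta/4$, we have $\tilde\Delta\ge\Delta/4+m^2$, with $M/k\le m<1$. The trigonometric polynomial $\tilde\Delta$ thus has no zeros for $|{\rm Im}\,\theta|\le m^2/C$. Consequently (16) expresses $\Psi$ through $\sigma_s$ and $\Pi^\perp s$ by kernels bounded by $G{\rm e}^{-|x|/G}$. In terms of the spanning surface $\sigma_s$, even the linking interaction has short range.

We now group the defects into *polymers*. A site is occupied if a defect variable attached to it is non-zero. Two sites are adjacent if they differ by at most one in each coordinate. The constraints (9) involve only mutually adjacent sites, so they hold separately for each connected component of the occupied set. A component that fits in a box of side $L/4$ is a *small* polymer. The union of all other components is the *large* polymer.

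Each polymer $X$ is by itself a term of (8), with a representative whose size is linear in ${\cal E}(X)$. To see this, choose a finite-range operator $P$ with ${\rm div}\,P\rho=(U-u)\rho$, and define a real field $\xi'$ by

$$
\Pi^\perp\xi'=\eta,\qquad\Pi u\,\xi'=c/k-\Pi P\rho .
$$

By (9), ${\rm div}\,\xi'=\rho$. In a reduced basis of $\Gamma$ starting with $v$, the components of $\xi'$ along $\Lambda$ are real flows with integer divergence, and the others are integer.

The links on which such a flow is not an integer contain a cycle. We push flow around this cycle until one of its links reaches an integer. Repeating this step rounds every link up or down without altering the divergence. The result is a $\Gamma$-valued field $\xi_X$, supported next to $X$, with $\|\xi_X\|_1\le G{\cal E}(X)$.

If $X$ is small, $c-k\Pi U\xi_X$ is divergence-free and supported in a box, hence transverse, as required. For small polymers we make these choices covariantly under translations and independently of $L$. The large polymer is then a term of (8) too, being a difference of terms. For it we must still correct the winding of $\xi_X$ by adding straight $\Lambda$-valued lines. The correct winding is fixed by $k\Pi u\sum_x\xi=\sum_xc$, so these lines again have norm at most $G{\cal E}(X)$.

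For a small polymer, $\sigma_s$ can be supported in its slightly enlarged bounding box, whose side is at most $C{\cal E}(X)$. For a large one, $L\le4{\cal E}(X)$. In both cases we can take $\|\sigma_s\|_1\le G{\cal E}(X)^C$. Then (16) gives $\|\Psi_X\|_1\le G{\cal E}(X)^C$ and, for some $\delta=1/G$,

$$
\|s_X\|_1\le G{\cal E}(X),\qquad\sum_x|\Psi_X(x)|\,{\rm e}^{\delta\,{\rm dist}(x,X)}\le G\,{\rm e}^{{\cal E}(X)/1000}. \tag{17}
$$

The sum in (8) is therefore a gas of polymers with activities ${\rm e}^{-\pi E(X)}$ and pair potential $V(X,X')=2\pi k(s_X,\Psi_{X'})$. The potential is replaced by $+\infty$ if the two polymers touch or are both large.

We use the tree-graph inequality for complex potentials, Proposition 6.1(b) of [9]. Suppose that $b_i\ge0$ and that ${\rm Re}\sum_{i<j}V_{ij}\ge-\sum_ib_i$ for every subset of the vertices. The inequality states that

$$
\Big|\sum_{\rm connected\ graphs}\ \prod_{ij}({\rm e}^{-V_{ij}}-1)\Big|\le{\rm e}^{\sum_ib_i}\sum_{\rm trees}\ \prod_{ij}\bar V_{ij},
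$$

where $\bar V=|V|$ for finite $V$ and $\bar V=1$ otherwise. By (10), the hypothesis holds for $b(X)=\pi{\rm Re}\,E(X)-\kappa{\cal E}(X)$ with $\kappa=\pi/33$. The term of the Mayer series belonging to a cluster $X_1,\dots,X_r$ is thus bounded by

$$
\frac1{r!}\prod_i{\rm e}^{-\kappa{\cal E}(X_i)}\sum_{\rm trees}\ \prod_{ij}\bar V(X_i,X_j). \tag{18}
$$

We shall use only $\kappa\ge1/25$, which leaves room for two perturbations below.

Summing ${\rm e}^{-{\cal E}/100}$ over the non-zero defect values at one site gives at most $C{\rm e}^{-\beta/100}$. There are at most $C^r$ connected sets of $r$ sites through a given site. The same bound therefore holds for the sum over small polymers through that site, while the sum over large polymers is exponentially small in $L$. Using (17) and summing over the translates of $X'$, we find

$$
\sum_{X'}\bar V(X,X')\,{\rm e}^{\delta\,{\rm dist}(X,X')}\,{\rm e}^{-{\cal E}(X')/50}\le G\,{\rm e}^{-\beta/100}\,{\cal E}(X)\le\frac{{\cal E}(X)}{100}. \tag{19}
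$$

Here the distance is counted as zero if either polymer is large. The last inequality holds for large $C_0$.

Equation (19) is the Kotecký-Preiss condition [9,10] for summing the trees in (18) leaf by leaf. It allows an extra factor ${\rm e}^{{\cal E}/100}$ on every vertex and ${\rm e}^{\delta\,{\rm dist}}$ on every edge. The Mayer series thus converges absolutely. Clusters through a given site with total energy or diameter above $\ell$ contribute $O({\rm e}^{-\ell/G})$.

To obtain (13), discard the clusters with total energy above $L^{2\epsilon}$ or diameter above $L/4$. The error is $O({\rm e}^{-L^\epsilon})$. For the remaining clusters, the number of terms, the number of graphs and all Boltzmann factors are at most $\exp(GL^{C\epsilon})$. Their kernels differ from those of the infinite lattice by $O({\rm e}^{-L/G})$. For small $\epsilon$ we can therefore use the infinite-lattice kernels, and translation invariance gives a constant times $L^3$.

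Since $\psi$ is positive and analytic, $\sum_\theta\ln\psi$ is also a constant times $L^3$, up to an exponentially small error. The mode $\theta=0$, which is missing from (8), supplies the factor $\psi(0)=D$.

The same estimates hold for nearby complex couplings. At fixed integer defect variables, $E$ is holomorphic for ${\rm Re}\,e^2>0$ and ${\rm Re}\,g'^2>0$. There the Gaussian integral defining ${\rm e}^{-\pi E}$ is bounded uniformly in $\xi$ and $\tilde c$, so the quadratic form $E$ has non-negative real part. By Harnack's inequality, ${\rm Re}\,E$ keeps at least half its value in a neighbourhood that is independent of $L$ and of the configuration. Hence (18) holds with $\kappa=\pi/66$. The bounds (17) persist because $\tilde\Delta$ stays away from zero. Uniform convergence now gives analyticity and completes the proof of (a).

We turn to the *order parameter*. In (5) we have $kUh=w$. A shift of $\tilde c$ by $\Pi w$ therefore restores $c$, and the only change in (7) is $s\to s-w/k$. With $\Omega\Psi_w=w$,

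$$
\langle W\rangle={\rm e}^{-i\pi(\sigma,{\cal K}\sigma)/k-\pi(w,\Psi_w)/k}\,\Big\langle\prod_X{\rm e}^{t_X}\Big\rangle,\qquad t_X=2\pi(w,\Psi_X)=2\pi(s_X,\Psi_w). \tag{20}
$$

We must check that the loop does not spoil the smallness of the activities. In III, $t_X$ is imaginary. In I and II we have $iO\,\Pi^\perp\Psi=\Pi^\perp U^{-1}s$, and $\Pi^\perp\Psi_w$ is divergence-free. Polarizing ${\rm Re}(s,\Psi)=M\|\Pi^\perp\Psi\|^2$ then gives

$$
{\rm Re}\,(s,\Psi_w)=M\big(\Pi^\perp U^{-1}s,\ \tilde\Delta^{-1}\Pi^\perp U^{-1}w\big). \tag{21}
$$

As a function of $\theta_1$, $\tilde\Delta$ is a constant plus a single shifted cosine. The moduli of the Fourier coefficients of its inverse therefore sum to $1/\min_{\theta_1}\tilde\Delta$. Integrating over $\theta_2$ and $\theta_3$, we see that the kernel of $\tilde\Delta^{-1}$, summed in modulus along a coordinate line, is at most $C\ln(2/m)$. For a fixed rectangle and large $L$, it follows that $|\tilde\Delta^{-1}\gamma|\le C\ln(k/M)$ everywhere.

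Since $\Pi^\perp U^{-1}s_X=\eta-\Pi^\perp U^{-1}c/k$, equations (15) and (21) yield

$$
|{\rm Re}\,t_X|\le\frac{CM}{\sqrt N}\Big(\|\eta\|_1+\frac{\|c\|_1}k\Big)\ln\frac kM\le\frac{C}{C_0}\,{\cal E}(X).
$$

For large $C_0$ this is absorbed by lowering $\kappa$ to $1/25$.

The logarithm of the average in (20) is then the Mayer series with each cluster multiplied by ${\rm e}^t-1$, where $t=\sum_it_{X_i}$. Clusters containing a large polymer disappear as $L\to\infty$, and the others converge term by term. We use $|{\rm e}^t-1|\le|t|\,{\rm e}^{|{\rm Re}\,t|}$ and note that, by (17), $t_X$ decays exponentially with the distance from $X$ to the loop. The series is thus at most $G|\gamma|$. Together with (21) for $s=w$, this proves the perimeter law.

In the logarithm of the ratio (14), each cluster carries the factor $({\rm e}^{t_1}-1)({\rm e}^{t_2}-1)$. It must therefore reach both loops, and the total contribution is at most $G|\gamma_1||\gamma_2|{\rm e}^{-\ell/G}$.

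There remains the Gaussian cross term $-2\pi[i(\sigma_1,{\cal K}\sigma_2)+(w_1,\Psi_{w_2})]/k$. For separated loops, $(\sigma_1,{\cal K}\sigma_2)=\chi_1\cdot u\chi_2\,{\rm Lk}$. By (16), $\Psi_{w_2}=\Phi_0\Sigma_2+\Phi_1\gamma_2$, where both kernels decay exponentially and $\Phi_0$ does not act on the link index. The term with $\Phi_1$ is exponentially small in $\ell$. Translations by less than $\ell/2$ preserve ${\rm Lk}$, so to the same accuracy only the sum of $\Phi_0$ matters. Setting $K=0$ and $T=1$ in (16), and using $u^2=1$, we get

$$
\sum_x\Phi_0(x)=-i\big[\Pi u\Pi-\Pi u\Pi^\perp(\Pi^\perp u\Pi^\perp)^{-1}\Pi^\perp u\Pi\big]\chi_2=-i(\Pi u\Pi)^{-1}\Pi\chi_2 .
$$

Hence $k\vartheta=\chi_1\cdot[u-(\Pi u\Pi)^{-1}\Pi]\chi_2$. In terms of integer charges this is (11) and (12), which proves (b).

For (c), suppose that a zero-free neighbourhood exists. We may take the path to be polynomial, so that $Z_L$ is a function of one complex parameter near $[0,1]$. There $\ln|Z_L|\le{\rm const}\cdot L^3$. Choose the branch of $\ln Z_L$ given by (13) at the initial point. The Borel-Carathéodory inequality gives $\ln Z_L=O(L^3)$ on a smaller neighbourhood of $[0,1]$.

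The function $\ln Z_{2L}-8\ln Z_L+7\ln D$ is thus $O(L^3)$ on this neighbourhood and $O({\rm e}^{-L^\epsilon})$ on a disc around $0$. By repeated use of the three-circles theorem, it tends to zero at $1$. Its real part there tends to $7\ln(D/D')$, where $D'$ belongs to the final point. Hence $D=D'$, which proves (c).

The oblique phases form a *hierarchy*. In II we have $|b(a+qb/p)|\le N/2<1/2$, so by Legendre's criterion $-a/b$ is a convergent of $q/p$. Conversely, let $q/p=[0;\alpha_1,\dots,\alpha_{r+1}]$ in lowest terms, with convergents $-a_i/b_i$. For $0\le i\le r$, the standard continued-fraction bounds give

$$
\frac{4p}{\alpha_{i+1}+2}<|n_i|\le\frac{4p}{\alpha_{i+1}},\qquad\min_{e/g'}|v_i|^2=\frac{|n_i|}{2p}\le\frac2{\alpha_{i+1}} . \tag{22}
$$

On the line $z=1$ we have $\beta=2C_0\ln2p$. As $e/g'$ varies along this line, the model therefore enters the phase with condensate $(a_i,b_i)$ whenever $\alpha_{i+1}>4C_0\ln2p$.

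Now take $\alpha_i=\alpha+2i$. Since $p\le(\alpha+2r+3)^{r+1}$, the condition holds for all $i$ once $\alpha$ is large enough, and by (22) the $|n_i|$ are all different. *For every $r$ there are thus integers $p,q$ for which the model (1) has $r+1$ oblique phases, mutually separated by phase transitions.* Choosing $\alpha$ of order $r\ln r$ gives of order $\ln p/\ln\ln p$ phases. All of them differ from I and III, since $4\le|n|<2p$.

Finally we return to $p=1$, where region II is empty. Poisson resummation of the whole field $\xi$ in (5) gives, for any $p$, the local model

$$
Z=\Big(\frac Mk\Big)^{3L^3}\prod_\theta\Big(1+\frac\Delta{M^2}\Big)\sum_{j,j'}\exp\Big[-\frac{e^2}2\|j\|^2-\frac{g'^2}2\Big\|j'-\frac qpj\Big\|^2-\frac{i\pi}p\Big(j,K\Big(j'-\frac qpj\Big)\Big)\Big], \tag{23}
$$

with integer link fields $j,j'$. For $p=1$ a shift of $j'$ removes $q$, and the sum is symmetric in $e$ and $g'$.

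Let $t(x)$ be the ratio of the sums of ${\rm e}^{-xj^2/2}$ over odd and over even integers $j$. Summing over $j'$, and over $j$ at fixed parity, leaves a sum over sets of links, up to an analytic factor per link. Each link in the set has weight $t(e^2)$. Each plaquette containing an odd number of these links has weight $[1-t(g'^2)]/[1+t(g'^2)]\in(0,1)$.

This is exactly the ${\bf Z}_2$ gauge-Higgs model, and we can argue as in [11]. For $e^2\ge11$ we have $t(e^2)<0.0082$. A link shares a plaquette with 12 others, so at most $33^{r-1}$ connected sets of $r$ links contain it. With $x=0.0082\,{\rm e}^{1/2}$, the convergence condition of [10] reads $13x/(1-33x)\le1/2$, and the left-hand side is below $0.32$. Therefore (13) holds with $D=1$ throughout $\max(e^2,g'^2)\ge11$.

All three phase boundaries of [2] lie in $\max(e^2,g'^2)\ge2\pi^2/\ln5\approx12.3$. They are consequently not thermodynamic transitions. The regions called confinement and oblique confinement there are analytically connected to each other and to part of the Coulomb region. A transition does occur, by (c), since region III has $D=4$. It lies inside the square $e^2,g'^2<11$, where no condensate had been expected.

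The discs in (11) recall the modular phase diagram proposed by Cardy and Rabinovici in four dimensions [3]. The oblique phases established here, however, require $n\ne0$, whereas the condensate $a/b=-q/p$ singled out in [2] has $n=0$. The invariants $D=|n|$ and $-\vartheta_v$ are the torus degeneracy and the braiding of an additional chiral Chern-Simons field of level $-n$. This agrees with the hierarchy construction for quantum Hall states [12] and with the recent continuum description of proliferation transitions by Cheng and Seiberg [13]. Reading an integer off the periodic partition function is familiar from first-order transitions [14].

Several questions remain. We have not optimized $C_0$, so our oblique phases need large $p$. We have not treated the boundary layers, which determine the order of the transitions, nor $M\ge1$ for $p>1$. The two discs with $n=0$ are not covered in general, and we expect them to require a Debye screening analysis like that of [15].
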